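\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\CK}{\mathcal K}
\newcommand{\CU}{\mathcal U}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiple lattice packings and coverings]{Multiple lattice packings and coverings and lattice points in translated convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the gap between $k$ and the optimal density of a $k$-fold lattice packing or covering by balls, in every dimension $d\ge3$ with $d\not\equiv1\pmod 4$. It is $k^{(d-1)/(2d)}$, so that the lower bound of Bolle is sharp. For $d\equiv1\pmod4$ we show that the gap is smaller by a power of $k$. Optimal lattices stay in a compact set in the first case and degenerate in the second. All of this holds for every smooth convex body of positive curvature. The main step is a sharp bound for the lattice point discrepancy of a random lattice, uniform over all translates of the body. It is obtained from a decoupling inequality on the space of lattices and a tail estimate for lattice points in thin shells.
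\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^d$, $d\ge3$, be a convex body with the origin in its interior, whose boundary is smooth and has positive Gaussian curvature. The main example is the ball. The translates of $\Omega$ by a lattice $\Gamma$ form a \emph{$k$-fold packing} if no point is interior to more than $k$ of them, and a \emph{$k$-fold covering} if every point belongs to at least $k$ of them. The density of the arrangement is $|\Omega|/\det\Gamma$, and we call its distance to $k$ the \emph{defect}.

\subsection{Asymptotically optimal densities}

Let $\delta_L^k(\Omega)$ be the supremum of the densities of $k$-fold lattice packings and $\vartheta_L^k(\Omega)$ the infimum of the densities of $k$-fold lattice coverings. Then $\delta^k_L\le k\le\vartheta_L^k$, and the problem is to find the size of the two gaps as $k\to\infty$. See \cite{FFK} for a survey of multiple arrangements.

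Cohn \cite{Cohn} and Groemer \cite{Groemer} gave bounds of order $k^{(d-1)/d}$ for general bodies. Under our curvature assumption, the lattice point estimate of Hlawka \cite{Hlawka} gives $O(k^{(d-1)/(d+1)})$. Bounds with good dependence on the dimension were found by Ordentlich, Regev and Weiss \cite{ORW} and by Lund \cite{Lund}. In the other direction, Bolle \cite{Bolle1} proved that for the ball both gaps are $\gg k^{(d-1)/(2d)}$ if $d\not\equiv1\pmod4$, and $\gg k^{(d-3)/(2d)}$ otherwise. In the plane he showed that the exponent $1/4$ cannot be raised \cite{Bolle2}, and obtained $O(k^{2/5})$ for all convex discs \cite{Bolle3}. To our knowledge the true exponent for the ball was not known in any dimension $d\ge3$.

\begin{thm}\label{thm:main}
If $d\not\equiv1\pmod4$, then for all sufficiently large $k$,
\[
k-\delta_L^k(\Omega)\asymp k^{\frac{d-1}{2d}}\qquad\text{and}\qquad \vartheta_L^k(\Omega)-k\asymp k^{\frac{d-1}{2d}}.
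\]
\end{thm}

The upper bounds are the new part. The congruence condition cannot be removed.

\begin{thm}\label{thm:exceptional}
If $d\equiv1\pmod4$, there is $c_d>0$ such that $k-\delta_L^k(\Omega)$ and $\vartheta_L^k(\Omega)-k$ are both $O\big(k^{\frac{d-1}{2d}-c_d}\big)$.
\end{thm}

The two cases also differ in the shape of the good lattices. Let $\CL$ be the space of lattices of determinant one. We rescale every arrangement to the form $R\Omega+\Gamma$ with $\Gamma\in\CL$.

\begin{thm}\label{thm:shape}
Let $R_k\Omega+\Gamma_k$ be $k$-fold packings, or $k$-fold coverings, whose defects are within a constant factor of the optimal ones. If $d\not\equiv1\pmod 4$, the sequence $\{\Gamma_k\}$ is relatively compact in $\CL$. If $d\equiv1\pmod4$, it leaves every compact set.
\end{thm}

\begin{rem}
We do not find the exact exponent when $d\equiv1\pmod4$. For the ball it is at least $\frac{d-3}{2d}$ by Bolle's bound, and it is strictly below $\frac{d-1}{2d}$ by Theorem \ref{thm:exceptional}.
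\end{rem}

\subsection{Lattice points in translated bodies}

For a bounded set $S$ put $N_S(y;\Gamma)=\#(S\cap(\Gamma+y))$, and for $\Gamma\in\CL$ put
\[
D(R;\Gamma)=\sup_{y\in\R^d}\big|N_{R\Omega}(y;\Gamma)-R^d|\Omega|\big|.
\]
For a fixed lattice, the $L^r$ norm in $y$ of the discrepancy is $O(R^{(d-1)/2})$ when $r=2$, by Kendall's argument \cite{Kendall}, and more generally when $r<2d/(d-1)$ \cite{BCGT}. We prove that for a random lattice the supremum has the same size. Here $\de\Gamma$ is the invariant probability measure on $\CL$.

\begin{thm}\label{thm:mean}
For every $d\ge3$ and all sufficiently large $R$,
\[
\int_\CL D(R;\Gamma)\de\Gamma\asymp R^{\frac{d-1}2}.
\]
\end{thm}

Parnovski and Sobolev \cite{PS} found that for the ball, a fixed lattice and $d\equiv1\pmod 4$, the $L^2$ norm is $o(R^{(d-1)/2})$ along a sequence of radii, but never smaller by a power of $R$. A power can be saved if the lattice is allowed to degenerate.

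\begin{thm}\label{thm:saving}
If $d\equiv1\pmod4$, there is $c=c(d)>0$ such that $\inf_{\Gamma\in\CL}D(R;\Gamma)\ll R^{\frac{d-1}2-c}$ for all sufficiently large $R$.
\end{thm}

\subsection{Plan of the paper and outline of the proofs}

Section \ref{sec:facts} collects standard facts. In Section \ref{sec:optimal} we deduce Theorems \ref{thm:main}--\ref{thm:shape} from Theorems \ref{thm:mean} and \ref{thm:saving}.

In Section \ref{sec:sums} we reduce the latter two to a bound for exponential sums. The frequencies of size $M$ contribute about $R^{(d-1)/2}M^{-1/2}$ to the discrepancy in $L^2$, and passing from $L^p$ to $L^\infty$ costs $M^{d/p}$. We therefore need nearly square root cancellation in $L^p$ for some $p>2d$.

In Section \ref{sec:decoupling} we obtain it for $p=2d+2$. We cut $\partial\Omega$ into caps, separate them by decoupling, and stretch each cap anisotropically by a map of determinant one. Measuring the dependence on the lattice in $L^{p/3}$ keeps degenerate lattices under control. The iteration stops either at a bounded number of frequencies or at a very thin shell. Thin shells are treated in Section \ref{sec:shells}.

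\section{Some facts about lattices and convex bodies}\label{sec:facts}

Throughout,
\[
n=d-1,\qquad p=2d+2,\qquad q=p/3,\qquad\text{so that}\quad 2<q<d.
\]
We write $x=(x',x_d)$ and $e(t)=e^{2\pi it}$. For a periodic function, $\|\cdot\|_r$ is the $L^r$ norm for the probability measure on a period. Implicit constants may depend on $\Omega$ and on parameters declared fixed, such as $\eps$.

\subsection{Lattices}

The dual lattice is $\Gamma^*$, and $\Gamma\mapsto\Gamma^*$ preserves $\de\Gamma$. Let $\mu_j(\Gamma)$ be the successive minima. On $\CL$ we have $\prod\mu_j\asymp1$, every lattice has a basis with $|v_j|\asymp\mu_j$, and a set is relatively compact exactly when $\mu_1$ is bounded below on it \cite{Cassels}. Put $\alpha(\Gamma)=\prod_j\max(1,\mu_j^{-1})$. A ball of radius $M\ge1$ contains $O(\alpha(\Gamma)M^d)$ points of $\Gamma$, and $\alpha\in L^q(\CL)$ because $q<d$ \cite[Lemma 3.10]{EMM}.

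Siegel's formula \cite{Siegel} says that $\int_\CL\sum_{\xi\in\Gamma\setminus0}f(\xi)\de\Gamma=\int f$. We also use its version for primitive $i$-tuples $V$, that is, tuples which extend to a basis. For $f\ge0$,
\begin{equation}\label{eq:siegel}
\int_\CL\sum_Vf(V)\de\Gamma=c_{i,d}\int_{\R^{d\times i}}f(V)\de V\qquad(1\le i<d).
\end{equation}
For $i=d$ the same holds with $\de V$ replaced by the Haar measure $\delta_0(|\det V|-1)\de V$.

Fix a compact neighbourhood $\CU$ of the identity in $\mathrm{SL}_d(\R)$. If $\Gamma_0=A_0\Z^d\in\CL$ and $\Phi\ge0$, then
\begin{equation}\label{eq:local}
\int_\CU\Phi(A\Gamma_0)\de A\ll\big(\|A_0\|\|A_0^{-1}\|\big)^{d^2}\int_{\CU\Gamma_0}\Phi(\Gamma)\de\Gamma.
\end{equation}
Indeed, $A\Gamma_0=\tilde A\Gamma_0$ forces $A_0^{-1}A^{-1}\tilde AA_0$ to be an integer matrix of norm $O(\|A_0\|\|A_0^{-1}\|)$.

If $F$ is a trigonometric polynomial with frequencies in $\Gamma\cap B_M$ and $r$ is even, the Cauchy--Schwarz inequality for the coefficients of $F^{r/2}$ gives
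\begin{equation}\label{eq:nik}
\|F\|_\infty\le\#(\Gamma\cap B_{rM})^{1/r}\|F\|_r.
\end{equation}

\begin{thm}[Andrews \cite{Andrews}]\label{thm:andrews}
For $i\ge2$, a polytope of volume $v>0$ with vertices in $\Z^i$ has $O_i(v^{(i-1)/(i+1)})$ vertices.
\end{thm}

\subsection{Convex bodies}

Let $h$ be the support function of $\Omega$, let $w(\xi)=h(\xi)+h(-\xi)$, and let $\kappa(\xi)$ be the curvature at the point with outer normal $\xi/|\xi|$. By \cite{Herz,Hlawka}, see also \cite[Section 7.7]{Hormander}, for $|\xi|\ge1/2$ we have
\begin{equation}\label{eq:symbol}
\widehat{\one}_\Omega(\xi)=b_0(\xi)e(-h(\xi))+\overline{b_0(-\xi)}e(h(-\xi)).
\end{equation}
Here $b_0$ is a classical symbol with leading term $(2\pi)^{-1}e(\frac{d+1}8)\kappa(\xi)^{-1/2}|\xi|^{-(d+1)/2}$. Hence, with $\theta=\theta(\xi)=\pi Rw(\xi)-\pi(d+1)/4$,
\begin{equation}\label{eq:ft}
|\widehat{\one}_{R\Omega}(\xi)|=\frac{R^{n/2}}{2\pi|\xi|^{(d+1)/2}}\left(\Big|\frac{e^{-i\theta}}{\kappa(\xi)^{1/2}}+\frac{e^{i\theta}}{\kappa(-\xi)^{1/2}}\Big|+O\Big(\frac1{R|\xi|}\Big)\right).
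\end{equation}
The inner modulus is $\gg|\cos\theta|$. Also, $\widehat\one_{R\Omega}(\xi)\ll R^{n/2}|\xi|^{-(d+1)/2}$ for all $\xi\ne0$.

The Hessians of $h$ and $w$ vanish nowhere and are homogeneous of degree $-1$, so none of their radial derivatives vanishes. By compactness, for fixed $r\ge2$,
\begin{equation}\label{eq:tensor}
\max_{|v|=1}|\partial_v^rh(\xi)|\asymp1\quad\text{and}\quad\max_{|v|=1}|\partial_v^rw(\xi)|\asymp1\qquad\text{when }|\xi|\asymp1.
\end{equation}

\section{Optimal packings and coverings}\label{sec:optimal}

We take Theorems \ref{thm:mean} and \ref{thm:saving} for granted in this section. The lower bounds use the Fourier coefficient arguments known from \cite{Bolle1,PS}.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:exceptional}}

Suppose that $0<a<d$ and that for every large $R$ some $\Gamma\in\CL$ has $D(R;\Gamma)\le CR^a$. Solving $R^d|\Omega|\pm CR^a=k$ for $R$ gives a $k$-fold packing and a $k$-fold covering, respectively, of defect $O(k^{a/d})$. This proves all the upper bounds.

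Now let $R\Omega+\Gamma$ be a $k$-fold packing or covering with defect $\Delta$. We may assume that $\Delta\le k/2$, so that $R\asymp k^{1/d}$. The function $k-N_{R\Omega}(\cdot;\Gamma)$ has constant sign almost everywhere, so its Fourier coefficients are bounded by $\Delta$. Thus
\begin{equation}\label{eq:defect}
\Delta\ge|\widehat\one_{R\Omega}(\xi)|\qquad\text{for all }\xi\in\Gamma^*\setminus0.
\end{equation}
Let $d\not\equiv1\pmod4$. Then $2\theta(\xi)-\theta(2\xi)=-\pi(d+1)/4$ is not in $\pi/2+\pi\Z$, whence $|\cos\theta(\xi)|+|\cos\theta(2\xi)|\gg1$. If $\mu_1(\Gamma^*)\le t$, there is $\xi\in\Gamma^*$ with $t\le|\xi|\le2t$. So \eqref{eq:ft} gives
\begin{equation}\label{eq:lower}
\Delta\gg R^{n/2}t^{-(d+1)/2}\qquad\text{if }\mu_1(\Gamma^*)\le t\text{ and }Rt\text{ is large}.
\end{equation}
Since $\mu_1\ll1$ on $\CL$, the lower bounds follow. \qed

\subsection{Proof of Theorem \ref{thm:shape}}

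If $d\not\equiv1\pmod 4$, the defects are $O(R_k^{n/2})$. By \eqref{eq:lower} with a small fixed $t$, we have $\mu_1(\Gamma_k^*)>t$ for large $k$, as required.

Let $d\equiv1\pmod4$, so that $|\cos\theta(\xi)|=|\sin\pi Rw(\xi)|$. Let $\Gamma$ lie in a compact set and fix $r\ge2$. Take a basis $v_1,\dots,v_d$ of $\Gamma^*$ with $|v_j|\asymp1$. A polynomial of degree $r$ is determined by its values on $\{0,\dots,r\}^d$, so \eqref{eq:tensor} provides $v\in\Gamma^*$ with $|v|\ll1$ and $|\partial_v^rw(v_1)|\asymp1$. For large integers $L$,
\[
\sum_{j=0}^r(-1)^{r-j}\binom rjRw(Lv_1+jv)=RL^{1-r}\big(\partial_v^rw(v_1)+O(1/L)\big).
\]
Choose $L\asymp R^{1/(r-1)}$ so that this has modulus in $[1/4,1/2]$. Then some $\xi=Lv_1+jv$ has $\dist(Rw(\xi),\Z)\ge2^{-r-2}$. By \eqref{eq:ft} and \eqref{eq:defect}, $\Delta\gg R^{n/2-(d+1)/(2r-2)}$. For $r$ large, Theorem \ref{thm:exceptional} shows that this can hold for only finitely many $\Gamma_k$. \qed

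\section{From exponential sums to lattice points}\label{sec:sums}

For a bounded function $a$ of compact support in $\R^d$, put
\[
\Sigma[a;\Gamma](y)=\sum_{\xi\in\Gamma}a(\xi)e(\xi\cdot y),\qquad \|a\|_*=\Big(\int_\CL\|\Sigma[a;\Gamma]\|_p^q\de\Gamma\Big)^{1/q}.
\]
This seminorm is unchanged if $a$ is composed with an element of $\mathrm{SL}_d(\R)$ or multiplied by $e(x\cdot\xi)$. Set
\[
\beta=\frac d{p(d^2+1)},\qquad W(R,M)=\max(1,M^{d+1}R^{-n})^\beta.
\]
The following result is proved in Section \ref{sec:decoupling}.

\begin{thm}\label{thm:sums}
For every $\eps>0$ there is $\ell$ such that, for $1\le M\le R^d$ and smooth $b$ supported in $\{1/2\le|\xi|\le2\}$,
\[
\big\|b(\cdot/M)e(Rh)\big\|_*\ll\|b\|_{C^\ell}M^{d/2+\eps}W(R,M).
\]
\end{thm}

\subsection{Smoothing}

Let $R\ge2$ and $1\le\lambda\le R^{1/2}$, and put $s=R^{-n/2}/\lambda$ and $R_\pm=R\pm s$. Let $\rho$ be a smooth even probability density supported in $\Omega\cap(-\Omega)$, and $\rho_s=s^{-d}\rho(\cdot/s)$. By convexity, $\one_{R_-\Omega}*\rho_s\le\one_{R\Omega}\le\one_{R_+\Omega}*\rho_s$. Write $c_\pm(\xi)=R^{-n/2}\widehat\one_{R_\pm\Omega}(\xi)\widehat\rho(s\xi)$, which is $O(|\xi|^{-(d+1)/2})$. Poisson summation gives
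\begin{equation}\label{eq:poisson}
R^{-n/2}D(R;\Gamma^*)\ll\lambda^{-1}+\sum_\pm\sup_y\Big|\sum_{\xi\in\Gamma\setminus0}c_\pm(\xi)e(\xi\cdot y)\Big|.
\end{equation}
Take a smooth radial $\psi\ge0$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{M\in2^\Z}\psi(\xi/M)=1$ for $\xi\ne0$. Let $D_M(\Gamma)=\sum_\pm\|\Sigma[c_\pm\psi(\cdot/M);\Gamma]\|_\infty$.

\begin{lem}\label{lem:dyadic}
For $M\ge1$ we have $\int_\CL D_M\de\Gamma\ll\lambda M^{-1/(4d^2)}$.
\end{lem}

\begin{proof}
If $M>R_-^d$, then $sM\gg M^{1/2}$. Hence $c_\pm\psi(\cdot/M)\ll M^{-d-1}$, and Siegel's formula suffices.

Let $M\le R_-^d$. By \eqref{eq:symbol}, $c_\pm\psi(\cdot/M)$ is a sum of two functions which, up to conjugation and reflection, are as in Theorem \ref{thm:sums}, with $\|b\|_{C^\ell}\ll M^{-(d+1)/2}(1+sM)^{-1}$. Since $M^{d+1}R^{-n}=M^{n}(\lambda sM)^2$ and $\beta<1/2$, we have $W(R_\pm,M)\ll M^{n\beta}\lambda(1+sM)$. By \eqref{eq:nik}, passing to the supremum costs $O(\alpha(\Gamma)^{1/p}M^{d/p})$. H\"older's inequality on $\CL$ now gives
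\[
\int_\CL D_M\de\Gamma\ll\lambda M^{\frac dp-\frac12+n\beta+\eps}=\lambda M^{-\frac1{2(d^2+1)}+\eps}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}

Take $\lambda=1$, integrate \eqref{eq:poisson} and sum Lemma \ref{lem:dyadic} over dyadic $M\ge1$. By Siegel's formula the remaining frequencies contribute $\ll\int_{|\xi|\le1}|\xi|^{-(d+1)/2}\de\xi\ll1$.

For the lower bound, $D(R;(A\Z^d)^*)\ge|\widehat\one_{R\Omega}(Ae_d)|$, and $\int_\CU|\cos\theta(Ae_d)|\de A\gg1$ for large $R$. Now use \eqref{eq:ft} and \eqref{eq:local}. \qed

\subsection{An oscillatory integral}

The next lemma is proved by repeated use of the Cauchy--Schwarz inequality, as for Gowers norms. Compare \cite{CLTT}.

\begin{lem}\label{lem:osc}
For each $r\ge2$ there is $\gamma_r>0$ with the following property. Let $\xi_0,\dots,\xi_r$ be unit vectors with $|\xi_0\wedge\xi_j|\ge1/Y$ for $j\ge1$. Let $f_j$ be measurable with $|f_j|\le1$, and let $\chi$ be supported in $\CU$ with $\|\chi\|_{C^1}\le1$. Then, for $|T|\ge1$,
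\[
\int\chi(A)e(Th(A\xi_0))\prod_{j=1}^rf_j(A\xi_j)\de A\ll_r Y|T|^{-\gamma_r}.
\]
\end{lem}

\begin{proof}
Put $\sigma=|T|^{-2/(2r+1)}$. We may assume that $Y\sigma$ is small. For each $A$, \eqref{eq:tensor} shows that $|\partial^r_{Av}h(A\xi_0)|\gg1$ for all $v$ in a spherical cap of radius $\gg1$. As $d\ge3$, this cap contains a vector $v$ at distance $\gg1$ from every plane $\operatorname{span}(\xi_0,\xi_j)$. After splitting $\chi$ into $O(1)$ pieces, one $v$ serves for all $A$ in its support.

Choose vectors $m_j$ orthogonal to $v$ and $\xi_j$, with $m_j\cdot\xi_0=1$ and $|m_j|\ll Y$. Replace $A$ by $A(I+\sigma\sum_jx_jvm_j^{\mathsf T})$, which preserves Haar measure, and average over $x\in[0,1]^r$. The factor $\chi$ changes by $O(Y\sigma)$, and the factor $f_j$ does not depend on $x_j$. The phase becomes $Th(A\xi_0+\sigma(x_1+\dots+x_r)Av)$. It equals its Taylor polynomial of degree $r$ in $x$ up to $O(|T|\sigma^{r+1})=O(\sigma^{1/2})$. The coefficient $T'$ of $x_1\cdots x_r$ satisfies $|T'|\gg\sigma^{-1/2}$, and every other monomial omits a variable.

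It remains to bound $I=\int e(T'x_1\cdots x_r)\prod g_j\de x$, where $|g_j|\le1$ and $g_j$ does not depend on $x_j$. Applying Cauchy--Schwarz $r$ times, and then integrating in $x_1,\tilde x_1$, we get
\[
|I|^{2^r}\le\iint e\Big(T'\prod_j(x_j-\tilde x_j)\Big)\de x\de\tilde x\le\iint\Big|T'\prod_{j\ge2}(x_j-\tilde x_j)\Big|^{-1/2}\de x\de\tilde x\ll\sigma^{1/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:saving}}

Let $\lambda=R^{c_0}$, where $0<c_0\le1/(d^2+d)$ is chosen at the end, and let $\eta=\lambda^{-d^2}$. We perturb the lattice
\[
\Theta=\lambda\Z^{n}\oplus\lambda^{-n}\Z,\qquad\text{with shortest vector }\zeta=\lambda^{-n}e_d.
\]
Lagac\'e \cite{Lagace} used these lattices as competitors to prove that flat tori maximising high eigenvalues degenerate, extending a planar construction from \cite{KLO}. The vectors of $\Theta'=\Theta\setminus\Z\zeta$ have length at least $\lambda$, and $\#(\Theta\cap B_T)\ll T^d$ for $T\ge\lambda$.

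The odd function $\kappa(\xi)-\kappa(-\xi)$ has a zero, which we rotate to $e_d$. Let
\[
\CR=\{A:|Ae_d-e_d|\le\eta,\ \dist(Rw(A\zeta),\Z)\le\eta\}.
\]
Fix a smooth $\chi\ge0$, supported in $\CU$ and equal to $1$ near the identity. The function $w$ is linear along rays and $R\lambda^{-n}\eta\ge\lambda$, so $\int_\CR\chi\de A\gg\eta^{d+1}$. Let $\mathbb E$ denote the average with respect to $\chi\one_\CR\de A$. We split the sum in \eqref{eq:poisson}, for $\Gamma=A\Theta$, into three parts.

\emph{High frequencies.} By \eqref{eq:local} and Lemma \ref{lem:dyadic},
\[
\mathbb E\sum_{M\ge L}D_M(A\Theta)\ll\eta^{-d-1}\lambda^{d^3+1}L^{-1/(4d^2)}\le\lambda^{-1}
\]
if $L=\lambda^{C_1}$ with $C_1=C_1(d)$ large. For either sign, let $c(\xi)=c_\pm(\xi)\sum_{M<L}\psi(\xi/M)$ be what remains.

\emph{The line $\Z A\zeta$.} Here the two terms in \eqref{eq:ft} nearly cancel, since $d\equiv1\pmod4$. Indeed $\kappa(A\zeta)-\kappa(-A\zeta)\ll\eta$, $\sin(\pi jR_\pm w(A\zeta))\ll|j|\eta$ and $\lambda^n/R\le\eta$. As $d\ge5$,
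\[
\sum_{j\ne0}|c(jA\zeta)|\ll\sum_{j\ge1}(j\lambda^{-n})^{-(d+1)/2}j\eta\ll\lambda^{-1}.
\]

\emph{The rest.} Let $F(y)=\sum_{\xi\in\Theta'}c(A\xi)e(A\xi\cdot y)$, which is real, and fix an even $r\ge4dC_1$. Then
\[
\mathbb E\|F\|_r^r=\sum_{\xi_1+\dots+\xi_r=0}\mathbb E\prod_jc(A\xi_j),\qquad\xi_j\in\Theta'.
\]
Give each line through the origin the weight $\sum|\xi|^{-(d+1)/2}$, summed over its points in $\Theta'$. This is comparable to its largest term, so the squares of the weights have sum $\ll\sum_{\Theta'}|\xi|^{-d-1}\ll\lambda^{-1}$. Hence the tuples in which every $\xi_j$ is parallel to another one contribute $O(\lambda^{-r/2})$.

In each of the $O(L^{dr})$ other tuples, some $\xi_j$ is parallel neither to the others nor to $\zeta$. Expand $c(A\xi_j)$ by \eqref{eq:symbol}. The remaining $r-1$ factors, and $\one_\CR$, which depends only on $A\zeta$, serve as the functions in Lemma \ref{lem:osc}. We have $|T|\gg R$ and $Y\ll L^2\lambda^n$. Therefore
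\[
\mathbb E\|F\|_r^r\ll\lambda^{-r/2}+\eta^{-d-1}L^{dr+2}\lambda^nR^{-\gamma_r}\ll\lambda^{-r/2}
\]
once $c_0$ is small in terms of $d$. By \eqref{eq:nik}, $\mathbb E\|F\|_\infty\ll L^{d/r}\lambda^{-1/2}\le\lambda^{-1/4}$.

Adding the three parts, we find $A$ with $D(R;(A\Theta)^*)\ll R^{n/2}\lambda^{-1/4}$. \qed

\section{Decoupling on the space of lattices}\label{sec:decoupling}

We now prove Theorem \ref{thm:sums}, using one counting estimate whose proof is left to Section \ref{sec:shells}. Fix $C_0$ and $m_0$. A \emph{shell of size $\tau$} is a set
\[
S=\{x:x'\in\tau O,\ |x_d-\tau\phi(x'/\tau)|\le C_0\tau^{-d}\}.
\]
Here $O\subset\R^n$ is a convex subset of $B_{C_0}$, and $\phi$ is a polynomial of degree at most $m_0$ with $|\nabla\phi|\le C_0$ and $C_0^{-1}I\le\nabla^2\phi\le C_0I$ on $O$.

\begin{prop}\label{prop:shell}
Let $S_0$ be a Borel set whose $\tau^{-d}/C_0$-neighbourhood lies in a shell of sufficiently large size $\tau$. Then
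\[
\Big(\int_\CL\|N_{S_0}(\cdot;\Gamma)\|_p^q\de\Gamma\Big)^{1/q}\ll_{C_0,m_0,\eps}\tau^{-1/p+\eps}.
\]
\end{prop}

\subsection{Decoupling in a mixed norm}

Let $\CS$ be the space of symmetric $n\times n$ matrices, with the trace pairing. Fix $C$. For $K\ge1$ and $j\in\Z^n$ with $|j|\le CK$, put $u_j=j/K$ and
\[
\mathcal N_j=\{(u,Q)\in\R^n\times\CS:|u-u_j|\le C/K,\ |Q-uu^{\mathsf T}|\le C/K^2\}.
\]

\begin{thm}[Guo, Oh, Zhang and Zorin-Kranich]\label{thm:dec}
If $\widehat f_j$ is supported in $\mathcal N_j$, then
\begin{equation}\label{eq:dec}
\Big\|\sum_jf_j\Big\|\ll_{C,\eps}K^{n(\frac12-\frac1q)+\eps}\Big(\sum_j\|f_j\|^q\Big)^{1/q},
\end{equation}
where the norm is that of $L^p(\R^n\times\CS)$.
\end{thm}

This is \cite[Theorem 1.1]{GOZZ} for the tuple of all quadratic monomials, after rescaling $u$ and splitting the $j$ into $O(1)$ classes. Let us check the exponent. A space of forms whose restrictions to an $m$-dimensional subspace depend on $l$ variables has codimension at least $\binom{m+1}2-\binom{l+1}2$. So the exponent given there is the maximum over integers $0\le l\le m\le n$ of
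\[
m\Big(1-\frac1p-\frac1q\Big)-l\Big(\frac12-\frac1p\Big)-\frac{m(m+1)-l(l+1)}p=\frac{m(2n-1-m)-l(n-l)}p.
\]
This maximum is $n(n-1)/p=n(\frac12-\frac1q)$.

\begin{lem}\label{lem:mixed}
Let $f_j(y,E)=\sum_\xi c_{j,\xi}(E)e(\xi\cdot y)$ be finite sums over a lattice in $\R^d$, whose coefficients are Schwartz functions on $\CS$. Suppose that $(\xi',Q)\in\mathcal N_j$ whenever $Q\in\operatorname{supp}\widehat c_{j,\xi}$. Then \eqref{eq:dec} holds for the norm $\|f\|_{q,p}=(\int_\CS\|f(\cdot,E)\|_p^q\de E)^{1/q}$.
\end{lem}

\begin{proof}
Let $\Upsilon$ be a Schwartz function on $\CS$ with $|\Upsilon|\ge1$ on the unit ball and with Fourier support in the unit ball. For $Z\in\CS$ put $\Upsilon_Z(E)=\Upsilon((E-Z)/K^2)$ and
\[
[f]_{Z,r}=\Big(K^{-2\dim\CS}\int_\CS|\Upsilon_Z(E)|^r\|f(\cdot,E)\|_p^r\de E\Big)^{1/r}.
\]
First, \eqref{eq:dec} holds for $[\,\cdot\,]_{Z,p}$. To see this, multiply $\Upsilon_Zf_j$ by a band-limited Schwartz function of $y/T$, and apply Theorem \ref{thm:dec} in $(y',E)$ for each $y_d$. Then take $L^p$ norms in $y_d$, use Minkowski's inequality with $q\le p$, and let $T\to\infty$.

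Next, $\|f\|_{q,p}^q\ll\int[f]_{Z,p}^q\de Z$ for every $f$, by H\"older's inequality on balls of radius $K^2$. It remains to reverse this for each $f_j$. The function
\[
\tilde f_j(y,E)=e(u_j\cdot Eu_j)f_j(y'-2Eu_j,y_d,E)
\]
has the same $L^p$ norms in $y$ as $f_j$. Its frequencies in $E$ are $(\xi'-u_j)(\xi'-u_j)^{\mathsf T}+O(K^{-2})$, which is $O(K^{-2})$. So $\Upsilon_Z\tilde f_j$ is reproduced by convolution in $E$ with a Schwartz kernel at scale $K^2$. Young's inequality gives $[f_j]_{Z,p}\ll[f_j]_{Z,q}$. Finally, $\int[f_j]_{Z,q}^q\de Z\ll\|f_j\|_{q,p}^q$.
\end{proof}

\subsection{Anisotropic rescaling}

We use an induction on scales of the kind found in \cite{PrS,BHS}. Fix $\eps>0$ small, then $\ell$ large in terms of $d$ and $\eps$, and then a large integer $K$. Put $\eta=K^{-2}$. An \emph{$(R,M)$-model} is a smooth function
\[
a(\xi)=b(\xi'/\xi_d,\xi_d/M)\,e\big(R\xi_d\varphi(\xi'/\xi_d)\big)
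\]
with the following properties. The amplitude $b$ is supported in $[-1,1]^n\times[1,1+\eta]$, and $\|b\|_{C^\ell}\le1$. The function $\varphi(u)-|u|^2/2$ vanishes at $0$ together with its gradient, and its derivatives of orders $2$ to $\ell$ are bounded by $\eta$ on $\R^n$. Let $U(R,M)$ be the supremum of $\|a\|_*$ over these models, and write $\Lambda=RM$.

\begin{lem}\label{lem:step}
Let $R,M\ge1$, $R'=RK^{-(d+1)/d}$ and $M'=MK^{-n/d}$. Then
\[
U(R,M)\le C_2K^{n/2+\eps}U(R',M')+O_K(1),
\]
with $C_2$ independent of $K$.
\end{lem}

\begin{proof}
Take a smooth $\chi$ supported in $[-1,1]^n$ whose integer translates sum to $1$. Split a model $a$ into the $O(K^n)$ pieces $a_j(\xi)=\chi(K\xi'/\xi_d-j)a(\xi)$. The substitution
\[
\tilde\xi=K^{-n/d}\big(K(\xi'-\xi_du_j),\xi_d\big)
\]
has determinant one. Up to a linear phase, it turns $a_j$ into $O_\ell(1)$ times an $(R',M')$-model, with
\[
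\varphi_j(u)=K^2\big(\varphi(u_j+u/K)-\varphi(u_j)-\nabla\varphi(u_j)\cdot u/K\big).
\]
Thus $\|a_j\|_*\ll_\ell U(R',M')$, and it suffices to prove that
\begin{equation}\label{eq:step}
\|a\|_*\ll_\eps K^{n(\frac12-\frac1q)+\eps}\Big(\sum_j\|a_j\|_*^q\Big)^{1/q}+O_K(1).
\end{equation}

For $E\in\CS$ define $g_E\in\mathrm{SL}_d(\R)$ by $g_E\xi=(\exp(E)\xi',\exp(-\tr E)\xi_d)$. Let $\chi_0\ne0$ be smooth and supported in $\{|E|\le\eta\}$. For $\Gamma\in\CL$ put
\[
c_{j,\xi}(E)=\chi_0(E)a_j(g_E\xi),\qquad f_j(y,E)=\sum_{\xi\in\Gamma}c_{j,\xi}(E)e(\xi\cdot y).
\]
By invariance of $\de\Gamma$, the $L^q(\CL)$ norm of $\|f_j\|_{q,p}$ is $\|\chi_0\|_{L^q}\|a_j\|_*$. The same relation holds between $\sum f_j$ and $a$.

Suppose that $c_{j,\xi}\ne0$, and let $u=\xi'/M$. Then $\xi_d=M(1+O(\eta))$ and $u=u_j+O(1/K)$. For $\varphi(u)=|u|^2/2$, the phase of $c_{j,\xi}$ is $R\exp(\tr E)|\exp(E)\xi'|^2/(2\xi_d)$. Hence, for general $\varphi$ and $|E|\le\eta$, the gradient of the phase in $E$ is
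\[
Q_\xi+O(\eta\Lambda),\qquad\text{where }Q_\xi=\Lambda\mathcal T(uu^{\mathsf T}),\quad\mathcal T(Q)=Q+\tfrac12(\tr Q)I.
\]
The constants here depend only on $d$. Integration by parts gives $\widehat c_{j,\xi}(Q)\ll_K|Q-Q_\xi|^{1-\ell}$ for $|Q-Q_\xi|\ge C\eta\Lambda$, with $C=C(d)$.

Cut $\widehat c_{j,\xi}$ off smoothly to $|Q-Q_\xi|\le2C\eta\Lambda$. By the Hausdorff--Young inequality this changes $c_{j,\xi}$ by $O_K(\Lambda^{-d})$ in $L^q$. There are $O(\alpha(\Gamma)M^d)$ relevant $\xi$, and $M\le\Lambda$, so $f_j$ changes by $O_K(\alpha(\Gamma))$ in the norm $\|\cdot\|_{q,p}$. The map $\mathcal T$ is self-adjoint and invertible, and in the variables $My$ and $\Lambda\mathcal TE$ the truncated functions satisfy the hypotheses of Lemma \ref{lem:mixed}. We apply that lemma and take $L^q(\CL)$ norms. Since $\alpha\in L^q$, this gives \eqref{eq:step}.
\end{proof}

\subsection{The end of the iteration}

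In this subsection constants may depend on $K$.

\begin{lem}\label{lem:base}
If $M\asymp1$, or if $M\asymp R^d\gg1$, then $U(R,M)\ll M^{d/2+\eps}W(R,M)$.
\end{lem}

\begin{proof}
For bounded $M$ we have $|\Sigma[a;\Gamma]|\ll\alpha(\Gamma)$. So let $M\asymp R^d$ be large, in which case $W\asymp R^{d/p}$. By Poisson summation, $\Sigma[a;\Gamma](y)=\sum_{x\in\Gamma^*+y}f(x)$, where
\[
f(Rz)=\int a(\xi)e(Rz\cdot\xi)\de\xi=M^d\iint t^nb(u,t)e\big(\Lambda t(\varphi(u)+u\cdot z'+z_d)\big)\de u\de t.
\]
For $|x|\ge CR$ the phase is non-stationary, and $f(x)\ll M^d(M|x|)^{-2d}$. These $x$ contribute $O(\alpha(\Gamma^*))$ to the sum.

Let $|z|\le C$, and put $\phi(z')=-\min_u(\varphi(u)+u\cdot z')$. This function has Hessian close to $I$ and bounded derivatives up to order $\ell$. The phase $\varphi(u)+u\cdot z'+\phi(z')$ has a single critical point in $u$, which is nondegenerate, with critical value $0$. By stationary phase \cite[Section 1.1]{Sogge},
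\[
\partial_t^l\int b(u,t)e\big(\Lambda t(\varphi(u)+u\cdot z'+\phi(z'))\big)\de u\ll\Lambda^{-n/2}\qquad(l=0,1,2).
\]
Two integrations by parts in $t$ then give
\[
f(x)\ll M^d\Lambda^{-n/2}\big(1+M|x_d-R\phi(x'/R)|\big)^{-2}\qquad(|x|\le CR).
\]
The last factor is dominated by a summable combination of the indicator functions of vertical translates of $\{|x'|\le CR,\ |x_d-R\phi(x'/R)|\le1/M\}$.

Divide the range of $x'/R$ into $O(R^{n\eps})$ cubes of side $R^{-\eps}$. On the double of each cube, a Taylor polynomial of degree $\lceil(d+1)/\eps\rceil$ approximates $\phi$ within $O(R^{-d-1})$, and its first two derivatives within $o(1)$. So Proposition \ref{prop:shell} applies to each piece, with $\tau=R$. As $M^{d/2}\Lambda^{-n/2}\asymp R^{1/2}$, we obtain
\[
\|a\|_*\ll1+M^d\Lambda^{-n/2}R^{-1/p+d\eps}\ll M^{d/2+\eps}R^{d/p}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sums}}

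Choose $K$ with $K^\eps\ge2C_2$. Observe that $W(R',M')=W(R,M)\ge1$ and $K^{n/2+2\eps}\le(M/M')^{d/2+3\eps}$. By Lemma \ref{lem:step}, the ratio $\tilde U=U/(M^{d/2+3\eps}W)$ satisfies
\[
\tilde U(R,M)\le\tfrac12\tilde U(R',M')+O_K(1).
\]
Iterate this while the parameters remain in the region $1\le M\le R^d$. The last pair in the region has $M\asymp1$ or $M\asymp R^d$, so Lemma \ref{lem:base} applies to it. Hence $\tilde U\ll1$ in the region. By Lemma \ref{lem:base} again, this extends to $1\ll M\ll R^d$.

Finally we reduce to models. Near any direction, rotated to $e_d$, we have $h(\xi)=\xi_d\varphi_0(\xi'/\xi_d)$ with $H=\nabla^2\varphi_0(0)$ positive definite. Subtract from $\varphi_0$ its affine part at $0$, which only removes a linear phase. For a small fixed $\sigma$, the function $\sigma^{-2}\varphi_0(\sigma H^{-1/2}u)$ is then $|u|^2/2+O(\sigma)$ in $C^\ell([-2,2]^n)$. We cut the error off smoothly outside $[-1,1]^n$. A partition of unity now splits $b(\cdot/M)e(Rh)$ into $O(1)$ pieces. After a linear substitution of determinant one, each is $O(\|b\|_{C^\ell})$ times a model with parameters comparable to $R$ and $M$. Since $\eps$ is arbitrary, the theorem follows. \qed

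\section{Lattice points in thin shells}\label{sec:shells}

It remains to prove Proposition \ref{prop:shell}. Let $S$ be a shell of large size $\tau$. It has diameter $O(\tau)$ and volume $O(1/\tau)$. Write
\[
\Psi(x)=x_d-\tau\phi(x'/\tau),\qquad\nu=\nabla\Psi,\qquad\omega(\mathbf x)=|\nu(x_1)\wedge\dots\wedge\nu(x_i)|
\]
for a tuple $\mathbf x=(x_1,\dots,x_i)$ of points of $S$. In this section $X\lessapprox Y$ means $X\ll\tau^{O(\eps)}Y$, and $c$ denotes small positive constants.

\subsection{Counting configurations}

The \emph{index} of a nondegenerate simplex with vertices in $\Gamma+y$ is the index of the group generated by its edges in the intersection of $\Gamma$ with their span. Within a given affine subspace, index is proportional to volume.

Let $2\le i\le d$, $t=\min(i,d-1)$ and $G\ge1$. An \emph{$(i,G)$-configuration} is a tuple $(x_1,\dots,x_i,z_1,\dots,z_t)$ in $S\cap(\Gamma+y)$, with affine hull of dimension $i$, such that:
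\begin{enumerate}
\item[(a)] any $i+1$ of the points form a simplex with index in $[c\tau^{-d\eps}G,G]$;
\item[(b)] if $i<d$, then $\omega(\mathbf z)\ge\omega(\mathbf x)$; if $i=d$, then $|\nu_0\wedge\nu(z_1)\wedge\dots\wedge\nu(z_t)|\ge c\,\omega(\mathbf x)$, where $\nu_0$ is a unit normal to the hyperplane through $\mathbf x$.
\end{enumerate}
We count these by Rogers' method \cite{Rogers}. The division into two groups recalls Castelnuovo's argument for points imposing independent conditions on quadrics.

\begin{lem}\label{lem:config}
The mean number of $(i,G)$-configurations, over $\Gamma\in\CL$ and $y\in\R^d/\Gamma$, is
\[
\lessapprox G^{2i-1-d}\tau^{-2-(d+2)(i-1)}\quad\text{if }i<d,\qquad\lessapprox G^{d-2}\tau^{1-d^2}\quad\text{if }i=d.
\]
\end{lem}

\begin{proof}
There is a primitive $i$-tuple $V$ in $\Gamma$ such that
\[
(x_2-x_1,\dots,x_i-x_1,z_1-x_1)=VH,\qquad z_l=x_1+Vm_l\quad(2\le l\le t),
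\]
where $H$ is an integer matrix in Hermite normal form and $m_l\in\Z^i$. Call $(H,m_2,\dots,m_t)$ the type of the configuration. Condition (a) depends only on the type. There are $O(G^i)$ choices of $H$, one for each sublattice of $\Z^i$ of index at most $G$. By Cramer's rule and (a), $|H^{-1}m_l|\lessapprox1$, which leaves $\lessapprox G$ choices of each $m_l$. So there are $\lessapprox G^{i+t-1}$ types.

Fix a type. Summing over $x_1$ and integrating in $y$ gives Lebesgue measure in $x_1$. Apply \eqref{eq:siegel} to $V$, and change variables to $(\mathbf x,z_1)$. For $i<d$ the resulting measure is $(\det H)^{-d}\de\mathbf x\de z_1$, up to a constant. For $i=d$ there is the further factor $\delta_0(\dist(z_1,\operatorname{aff}\mathbf x)/r_0-1)$, where $r_0$ depends on $\mathbf x$ and $H$. It confines $z_1$ to two hyperplanes orthogonal to $\nu_0$, with $r_0$ times area measure, and only $r_0\ll\tau$ contributes. In both cases $(\det H)^{-d}\lessapprox G^{-d}$.

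Now fix $\mathbf x\in S^i$. The point $z_1$ ranges over an affine space of dimension $d'$, where $d'=d$ if $i<d$ and $d'=d-1$ if $i=d$. We have $z_l=a_lz_1+b_l(\mathbf x)$. The scalar $|a_l|$ is a ratio of two indices from (a), so $1\lessapprox|a_l|$. The map $z_1\mapsto(\Psi(z_l))_{l\le t}$ is polynomial of bounded degree, and its differential has rows $a_l\nu(z_l)$. At an admissible $z_1$ its value is $O(\tau^{-d})$, and by (b) some $t\times t$ minor $J$ of its differential satisfies $\omega(\mathbf x)\lessapprox|J|$. Fix the other $d'-t$ coordinates, which range over intervals of length $O(\tau)$. By B\'ezout's theorem each value has $O(1)$ preimages with $J\ne0$. So the area formula, together with the trivial bound $O(\tau^{d'})$, shows that the admissible $z_1$ have measure
\[
\lessapprox\tau^{d'-t-dt}\min\big(\omega(\mathbf x)^{-1},\tau^{d^2}\big).
\]

We next integrate in $\mathbf x$. The map $x\mapsto\nabla\phi(x'/\tau)$ sends Lebesgue measure on $S$ to a measure with density $O(1/\tau)$ on a bounded set. Moreover, $\omega(\mathbf x)$ is at least the modulus of the determinant formed by the first $i-1$ coordinates of the vectors $\nu(x_j)-\nu(x_1)$, $2\le j\le i$. Bounded square matrices with $|\det|\le s$ have measure $O(s)$. Hence
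\[
\int_{S^i}\min\big(\omega(\mathbf x)^{-1},\tau^{d^2}\big)\de\mathbf x\ll\tau^{-i}\log\tau.
\]
Altogether we obtain $G^{2i-1}G^{-d}\tau^{d-i-di}\tau^{-i}$ for $i<d$, and $G^{2d-2}G^{-d}\tau\cdot\tau^{-d(d-1)}\tau^{-d}$ for $i=d$.
\end{proof}

\subsection{A tail estimate}

Fix a compact set $\CK\subset\CL$. Let $\pi_k(\Gamma)$ be the measure of the set of $y\in\R^d/\Gamma$ with $N_S(y;\Gamma)\ge k$, and let $\Pi_k=\int_\CK\pi_k\de\Gamma$.

\begin{lem}\label{lem:tail}
For $k\ge1$ we have $\Pi_k\lessapprox\tau^{-1}k^{-p}+(\tau k)^{-(2d-1)}$.
\end{lem}

\begin{proof}
For bounded $k$ this is Markov's inequality. Let $k$ be large, let $\Gamma\in\CK$, and suppose that $P=S\cap(\Gamma+y)$ has at least $k$ points. Distinct $x,z\in P$ satisfy $|x'-z'|\gg1$, so
\[
\nu(x)\cdot(z-x)\ge\frac{|x'-z'|^2}{2C_0\tau}-2C_0\tau^{-d}>0.
\]
Thus every point of $P$ is a vertex of its convex hull.

We first make a two-ends reduction in the manner of Wolff \cite{Wolff}. Let $i(P)$ be the dimension of the affine hull of $P$, and $g(P)$ the largest index of a simplex of that dimension with vertices in $P$. Since $\Gamma\in\CK$, we have $1\le g(P)\ll\tau^{i(P)}$. Put $\varrho=4^{-d}/(2d)$. If some $P'\subset P$ with $\#P'\ge\varrho\#P$ has $i(P')<i(P)$ or $g(P')<\tau^{-\eps}g(P)$, replace $P$ by $P'$. This stops after $O_\eps(1)$ steps. We then have $\#P\gg k$, and so $i=i(P)\ge2$. Let $G$ be the power of two with $g(P)\le G<2g(P)$. The convex hull of $P$ has volume comparable to that of its largest simplex, so Theorem \ref{thm:andrews} gives
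\begin{equation}\label{eq:range}
k\ll G^{(i-1)/i},\qquad G\ll\tau^i.
\end{equation}

Use affine coordinates in which a largest simplex is the standard one. Then $P\subset[-1,1]^i$. By the stopping rule, fewer than $\varrho\#P$ points of $P$ lie within $c\tau^{-\eps}$ of any hyperplane. Choose $i+1$ points of $P$ independently and uniformly. With probability at least $1-d\varrho$, each is at distance at least $c\tau^{-\eps}$ from the affine hull of the previous ones. By a union bound, at least half of the tuples $(\mathbf x,\mathbf z)\in P^i\times P^i$ satisfy (a). By symmetry, at least half of those have $\omega(\mathbf z)\ge\omega(\mathbf x)$.

When $i=d$ we must still delete one of the $z_l$. If $\omega(\mathbf z)=0$, any choice satisfies (b). Otherwise expand $\nu_0$ in the basis $\nu(z_l)$, and delete a point whose coefficient is $\gg1$ in modulus. In all cases, $P$ contains $\gg k^{i+t}$ configurations.

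There are $O(\log\tau)$ pairs $(i,G)$ satisfying \eqref{eq:range}. For each of them we apply Markov's inequality and Lemma \ref{lem:config}. If $i=d$, then $G\ll\tau^d$, and the contribution to $\Pi_k$ is $\lessapprox(\tau k)^{-(2d-1)}$. If $i<d$, we use $\tau\gg G^{1/i}$ to bound it by
\[
\tau^{-2}k^{-2i}G^{2i-1-d-(d+2)\frac{i-1}i}=\tau^{-2}k^{-2i}G^{1-\frac di}G^{-(p-2i)\frac{i-1}i}\ll\tau^{-2}k^{-p}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:shell}}

We first integrate over $\CK$. Define $\pi_k^0$ like $\pi_k$, with $S_0$ in place of $S$. Then $\pi_k^0\le\pi_k$. If $\pi_k^0(\Gamma)>0$, then $N_S\ge k$ on a ball of radius $\tau^{-d}/C_0$, so $\pi_k(\Gamma)\gg\tau^{-d^2}$. Thus $(\pi_k^0)^{1/3}\ll\tau^{2d^2/3}\pi_k$. Together with H\"older's inequality this gives
\[
\Big(\int_\CK(\pi_k^0)^{1/3}\de\Gamma\Big)^3\ll\min\big(\Pi_k,\tau^{2d^2}\Pi_k^3\big)\le\tau^{sd^2}\Pi_k^{1+s}\qquad(0\le s\le2).
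\]
Take $s=0$ if the first term in Lemma \ref{lem:tail} is the larger one, and $s=3/(2d-1)$ otherwise. In the second case the bound is $\lessapprox\tau^{3d^2/(2d-1)}(\tau k)^{-p}$. Since $3d^2\le(2d-1)(p-1)$, we get $\lessapprox\tau^{-1}k^{-p}$ in both cases. As $q=p/3$, summing over dyadic $k\ll\tau^d$ yields
\begin{equation}\label{eq:compact}
\int_\CK\|N_{S_0}(\cdot;\Gamma)\|_p^q\de\Gamma\ll\sum_kk^{p/3}\int_\CK(\pi_k^0)^{1/3}\de\Gamma\lessapprox\tau^{-1/3}.
\end{equation}

Now let $\Gamma\in\CL$ be arbitrary, with a basis satisfying $|v_j|\asymp\mu_j$. Multiply $v_j$ by $\lceil1/|v_j|\rceil$ if $|v_j|<1$, and divide it by $\lfloor|v_j|\rfloor$ otherwise. The new vectors have lengths in $[1,2]$ and generate a lattice $\Gamma^\flat$ of determinant $\asymp1$. It is commensurable with $\Gamma$, and $O(\alpha(\Gamma))$ of its translates cover $\Gamma$. Choose $\sigma\asymp1$ with $\sigma\Gamma^\flat\in\CL$. By the triangle inequality on a common period,
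\[
\|N_{S_0}(\cdot;A\Gamma)\|_p\ll\alpha(\Gamma)\|N_{\sigma S_0}(\cdot;A\sigma\Gamma^\flat)\|_p\qquad(A\in\CU).
\]
The lattices $A\sigma\Gamma^\flat$ lie in a fixed compact set, and $\sigma S_0$ satisfies our hypothesis with size $\sigma\tau$ and a larger $C_0$. By \eqref{eq:local} and \eqref{eq:compact},
\[
\int_\CU\|N_{S_0}(\cdot;A\Gamma)\|_p^q\de A\lessapprox\alpha(\Gamma)^q\tau^{-1/3}.
\]
Integrate over $\Gamma\in\CL$. The invariance of $\de\Gamma$ and the fact that $\alpha\in L^q$ finish the proof. \qed

\end{document}
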